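\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\df}{\text{-}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{\restriction}

\title{The exact lengths of the prewellorderings\\ below the odd projective levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assume $AD$, and let $a_{2k+1,m}$ be the supremum of the lengths of the prewellorderings definable over the mice $\M_{2k}(x)$ from a real and the first $m$ uniform indiscernibles. We show that $a_{2k+1,m}=\aleph_{t+1}$, where $t$ is the tower of $2k$ copies of $\omega$ with $m+1$ on top. For $m\geq1$ this is also the supremum for $\Game^{2k+1}(\omega\cdot m\df\bP^1_1)$. The result answers a question of Sargsyan, and for $k=1$ it gives the value conjectured by Zhu.
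\end{abstract}

The pointclasses $\Game^{2k+1}(\omega\cdot m\df\bP^1_1)$ lie between $\bS^1_{2k+2}$ and $\bD^1_{2k+3}$. By theorems of Martin and Neeman, they correspond to definability over $\M_{2k}(x)$ from uniform indiscernibles. Hjorth \cite{Hjorth} bounded the lengths of their prewellorderings when $k=0$. Sargsyan \cite{Sargsyan} used directed systems of mice to show that for every $k$ the supremum over all $m$ is $\kappa^1_{2k+3}$, and he asked where the individual levels sit among the alephs.

We answer this for all $k$ and $m$. For instance,
\[
a_{3,m}=\aleph_{\omega^{\omega^{m+1}}+1}.
\]
The full statement, and a comparison with earlier work, are in Section~\ref{main}. The proof is descriptive set theoretic. A prewellordering of length $\lambda$ lets one game quantifier produce $\lambda$ levels of the difference hierarchy over the next odd projective class. A second game quantifier turns those levels into an ultrapower by a partition measure. We show that nothing is lost in either step, and then compute the ultrapowers. Mice are used only to translate the result.

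\section{On descriptive set theory}

We work in $ZF+AD+DC$. The main theorem does not need $DC$: the model $L(\R)$ satisfies it \cite{Kechris} and, by the coding lemma, computes the relevant cardinals correctly.

The field of a prewellordering may be any set of reals, and $\delta(\Gamma)$ is the supremum of the lengths of the prewellorderings in $\Gamma$. We put $x\in\Game A$ if player I wins the game with payoff $A_x$. Continuous functions and strategies are identified with reals coding them. A \emph{measure} is a countably complete ultrafilter, possibly principal. Its ultrapower map is $j_\nu$, and $\lim_\nu A_\xi$ is the set of $x$ that lie in $A_\xi$ for $\nu$-almost every $\xi$.

Fix $k$. We write $\Pi,\Sigma,\Delta,\delta,\kappa$ for $\bP^1_{2k+1},\bS^1_{2k+1},\bD^1_{2k+1},\delta^1_{2k+1},\kappa^1_{2k+1}$. A prime, as in $\Pi'$ or $\delta'$, means that $k$ is replaced by $k+1$. The following facts are standard (see \cite{Moschovakis}, and \cite{KKMW} for (S5)).
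\begin{itemize}
\item[(S1)] $\delta=\kappa^+$, and $\delta$ and $\delta^+$ are regular. The $\Sigma$ sets are the $\kappa$-Suslin sets. Prewellorderings in $\Delta$ have length $<\delta$.
\item[(S2)] $\Sigma$ and $\Delta$ are closed under unions of length $<\delta$.
\item[(S3)] There is a complete $\Pi$ set $W$ with a $\Pi$-norm $w\mapsto|w|$ onto $\delta$. The norm is bounded on each $\Sigma$ subset of $W$. A statement such as $|w|\leq\gamma$ is understood to include $w\in W$.
\item[(S4)] If $\theta<\delta$ and the sets $Z_\xi\subseteq\R$ $(\xi<\theta)$ are nonempty, some $\Sigma$ subset of $\bigcup_\xi Z_\xi$ meets every $Z_\xi$.
\item[(S5)] There are $\Sigma$ sets $U_\beta\subseteq\R^2$ $(\beta<\delta)$ such that, for every sequence $\la Z_\beta:\beta<\delta\ra$ of nonempty sets, some $z$ satisfies $\emptyset\neq(U_\beta)_z\subseteq Z_\beta$ for all $\beta$.
\item[(S6)] Every member of a countable lightface $\Sigma^1_{2k+1}(r)$ set is $\Delta^1_{2k+1}(r)$.
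\end{itemize}

Call $\varphi:D\to\delta$ a \emph{bounded norm} if each set $\{x:\varphi(x)\leq\gamma\}$ is in $\Delta$ and $\varphi$ is bounded on each $\Sigma$ subset of $D$.

\begin{lemma}\label{norms}
\begin{enumerate}
\item The domain of a bounded norm is in $\Pi$.
\item If $\varphi:D\to\delta$ is a bounded norm and $\la N_\gamma:\gamma<\delta\ra$ is a sequence of $\Sigma$ sets, there is $N^*\in\Sigma$ with $N^*_w=N_{\varphi(w)}$ for all $w\in D$. The same holds for $\Pi$.
\item For every sequence $\la N_i:i<\delta\ra$ of $\Pi$ sets there is a sequence of bounded norms $\psi_i:N_i\to\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise, by Wadge's lemma, a complete $\Sigma$ set reduces to the domain. Its image is bounded, so it is in $\Delta$, which is absurd.

(2) Let I play $w$ and II play an index of a $\Sigma$ subset of $\R^2$. Player II wins if $w\notin D$ or the $w$-section of that set is $N_{\varphi(w)}$. The plays of a winning strategy for I would have norms bounded by some $\gamma$, and II could beat it with an index for $\bigcup_{\gamma'\leq\gamma}\varphi^{-1}(\gamma')\times N_{\gamma'}$. So II has a winning strategy, and it defines $N^*$. For $\Pi$, take complements.

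(3) By (2) there is a continuous $r$ such that $x\in N_{|w|}\leftrightarrow r(w,x)\in W$ for $w\in W$. For $i,\alpha<\delta$ the set
\[
\{r(v,x): |v|=i\wedge\exists w\,(|w|=i\wedge|r(w,x)|\leq\alpha)\}
\]
is a $\Sigma$ subset of $W$. Let $h_i(\alpha)$ be the supremum of its norms. If $\gamma$ is closed under $h_i$, the $\Delta$ set $\{x:|r(w,x)|<\gamma\}$ is the same for all $w$ with $|w|=i$. Let $\psi_i(x)$ be the least such $\gamma$ for which this set contains $x$.
\end{proof}

\begin{lemma}\label{fast}
Let $\theta<\delta$.
\begin{enumerate}
\item One can attach to each real $c$ a strictly increasing function $G_c$, from an initial segment of $\theta$ into $\delta$, with the following properties. Each map $c\mapsto G_c(\xi)$ is a bounded norm on $R_\xi=\{c:\xi\in\mathrm{dom}(G_c)\}$. For every $F:\delta\to\delta$ some $c$ is \emph{$F$-fast}, meaning that $G_c(\xi)>F(\sup G_c[\xi])$ for all $\xi<\theta$.
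\item If $\mathcal C_\xi$ $(\xi<\theta)$ are nonempty families of clubs in $\delta$, each closed under passing to subclubs, then $\bigcap_\xi\mathcal C_\xi\neq\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N_\beta$ be the $\Pi$ set of continuous functions $c$ such that $c(w)\in W$ whenever $|w|=\beta$. Take bounded norms $\psi_\beta$ on these sets, increased so that $\psi_\beta(c)>\beta$.

For any $F$ there is $c\in\bigcap_\beta N_\beta$ with $\psi_\beta(c)>F(\beta)$ for all $\beta$. To see this, let $h(\beta)$ bound the ordinals $|c(w)|$ with $|w|=\beta$ and $\psi_\beta(c)\leq F(\beta)$. Let I play $w$ and II play $y$, with II winning if $w\notin W$ or $y\in W\wedge|y|>h(|w|)$. By boundedness II has a winning strategy, and it is the required $c$.

(1) Put $G_c(\xi)=\psi_\beta(c)$, where $\beta=\sup G_c[\xi]$, for as long as this is defined. Induction on $\xi$, using (S2) and the regularity of $\delta$, shows that these maps are bounded norms. The reals just found are $F$-fast.

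(2) Let $Z_\xi$ be the set of $c\in\bigcap_\beta N_\beta$ for which the club of closure points of $\beta\mapsto\psi_\beta(c)$ is in $\mathcal C_\xi$. It is nonempty. Let $Z$ be given by (S4). The closure points of $\beta\mapsto\sup_{c\in Z}\psi_\beta(c)$ form a member of every $\mathcal C_\xi$.
\end{proof}

The next argument is of the kind Martin used for envelopes of pointclasses (see \cite{JacksonHB}).

\begin{lemma}\label{limits}
If $\nu$ is a measure on $\theta<\delta$ and $A_\xi\in\Delta$ for $\xi<\theta$, then $\lim_\nu A_\xi\in\Delta$.
\end{lemma}
\begin{proof}
Suppose not. Taking complements if necessary, Wadge's lemma shows that every $\Sigma$ set is such a limit. Let $O^r\subseteq\omega$ be the complete $\Sigma^1_{2k+1}(r)$ set, and write $\{(n,r):n\in O^r\}=\lim_\nu B_\xi$ with $B_\xi\in\Delta$. By (S2), the relation ``$|w|<\theta$ and $(n,r)\in B_{|w|}$'' is in $\Delta$. So for suitable $r$ the set
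\[
\{\{n:(n,r)\in B_\xi\}:\xi<\theta\}
\]
is $\Sigma^1_{2k+1}(r)$. It is wellorderable, hence countable, and it contains $O^r$ by countable completeness. This contradicts (S6).
\end{proof}

For $\theta<\delta$, a set $A$ is $\theta\df\Pi$ if there are $\Pi$ sets $P_\xi$ $(\xi<\theta)$ such that, with $P_\theta=\emptyset$,
\[
x\in A\ \leftrightarrow\ \text{the least $\xi\leq\theta$ with $x\notin P_\xi$ is odd.}
\]
For limit $\theta$, let $\D_\theta$ consist of the sets that have such a representation with $\bigcap_{\xi<\theta}P_\xi=\emptyset$. It contains $\eta\df\Pi$ for $\eta<\theta$. Shifting the indices shows that it is closed under complements. We write $\D'_\theta$ for the corresponding class over $\Pi'$.

\begin{lemma}\label{strict}
For limit $\theta<\delta$, $\theta\df\Pi\not\subseteq\D_\theta$.
\end{lemma}
\begin{proof}
It suffices to show that $\theta\df\Pi$ has a universal set, since it is then not closed under complements. Let $U$ be universal for $\Sigma$, and put $S_\xi=\{(e,x):\exists w\,(|w|=\xi\wedge(w,x)\in U_e)\}$. By Lemma~\ref{norms}(2), every $\theta$-sequence of $\Sigma$ sets is $\la(S_\xi)_e:\xi<\theta\ra$ for some $e$.
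\end{proof}

\section{On partition measures}

Put $t_0(\alpha)=\alpha$ and $t_{k+1}(\alpha)=\omega^{\omega^{t_k(\alpha)}}$. From Jackson's theory we quote only the following theorem \cite{Jackson88,Jackson99,JacksonHB}. The case $k=0$ is due to Martin.

\begin{theorem}[Jackson]\label{jackson}
For every $k$, $\delta^1_{2k+1}$ has the strong partition property, and $\kappa^1_{2k+3}=\aleph_{t_k(\omega)}$.
\end{theorem}

A function $g:\theta\to\delta$ is \emph{of the correct type} if $g(\zeta)=\sup_nG(\omega\cdot\zeta+n)$ for some strictly increasing $G:\omega\cdot\theta\to\delta$. Equivalently, $g$ is increasing, everywhere discontinuous and of uniform cofinality $\omega$. Let $[C]^\theta$ be the set of such functions with range in $C$. For $\theta<\delta$, the partition property says that the sets $[C]^\theta$ with $C$ club generate an ultrafilter $\U_\theta$. It is $\delta$-complete by Lemma~\ref{fast}(2). Let $\Omega(\theta)$ be the order type of the ultrapower of $\delta$ by $\U_\theta$. Restriction of functions shows that $\Omega$ is nondecreasing.

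Martin showed that the strong partition property makes $j_\nu(\delta)$ a cardinal for every measure $\nu$ on $\delta$ (see \cite{JacksonHB}). The next lemma is also part of Jackson's theory, but it follows quickly from this.

\begin{lemma}\label{closed}
If $\nu$ is a measure on $\theta<\delta$, then $j_\nu(\delta)=\delta$.
\end{lemma}
\begin{proof}
Fix $0<\alpha<\delta$. For $\gamma<\delta$ let $N_\gamma$ be the set of continuous $r$ such that, for $|v|<\theta$ and $|w|<\alpha$, the truth of $|r(v,w)|<\gamma$ depends only on $(|v|,|w|)$. These are $\Pi$ sets, and we take bounded norms $\psi_\gamma$ on them. For $r\in N_\gamma$ let $f_{\gamma,r}(\xi)$ be the least $\zeta<\alpha$ such that the inequality holds at $(\xi,\zeta)$, or $0$ if there is none.

Every $f:\theta\to\alpha$ has this form. Indeed, its graph is $\Delta$ in the codes by (S2), so it reduces to a bounded part of $W$ by (S3). For fixed $\gamma$ and $\gamma'$, comparing the ordinals $[f_{\gamma,r}]_\nu$ with $\psi_\gamma(r)\leq\gamma'$ gives a $\Delta$ prewellordering, by Lemma~\ref{limits}. So $j_\nu(\alpha)$ is a union of $\delta$ many sets of order type $<\delta$, and $j_\nu(\alpha)<\delta^+$.

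Now $j_\nu(\delta)=\sup_{\alpha<\delta}j_\nu(\alpha)<\delta^+$, because $\delta^+$ is regular. As $j_\nu(\delta)$ is a cardinal, it equals $\delta$.
\end{proof}

A \emph{monomial} is an ordinal product $\kappa_1\cdots\kappa_r$ with $r\geq0$, where $\kappa_1\geq\dots\geq\kappa_r$ are cardinals of the form $\aleph_{\xi+1}$. A \emph{polynomial} is a finite, possibly empty, sum of monomials. Thus polynomials are the ordinals whose Cantor normal form has finite sums of such cardinals as exponents. They are closed under sums, products and natural sums. The polynomials below $\aleph_{\alpha+1}$ have order type $\omega^{\omega^\alpha}$. Since $\delta<\aleph_{\omega_1}$, there are only countably many below $\delta$.

\begin{lemma}\label{poly}
\begin{enumerate}
\item Every $\eta<\delta$ is an increasing union of sets $X_n$ $(n<\omega)$, each of order type at most some polynomial $\leq\eta$.
\item If $0<p<\delta$ is a polynomial, there are finitely many measures on $p$ such that every set belonging to all of them has order type $p$.
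\end{enumerate}
\end{lemma}
\begin{proof}
(1) Call such a sequence a cover, and argue by induction. A polynomial covers itself. If $\eta$ is a sum or product of two smaller ordinals, take sums or products of their covers.

In the remaining case $\eta$ is closed under products and natural sums, and it is a countable union of sets of smaller order type. Indeed, if $\eta$ is a cardinal then it has cofinality $\omega$. If it is not, the Milner--Rado theorem \cite{MR} splits it into pieces of types at most $|\eta|^n$. (Apply that theorem in $L[f]$ for a bijection $f:|\eta|\to\eta$.) Cover each piece, and let $X_n$ be the union of the $n$th members of the first $n$ covers. Its order type is bounded by a natural sum of polynomials below $\eta$.

(2) On a successor cardinal, the sets whose complement has smaller cardinality form a countably complete filter. By Kunen's theorem that such filters extend to measures (see \cite{JacksonHB}), one measure suffices here. For a monomial take the product of these measures. For a polynomial take one measure on each summand.
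\end{proof}

For each polynomial $0<p<\delta$ fix measures $\nu_1,\dots,\nu_r$ as in (2). For $g\in[\delta]^p$ let $\hat g<\delta$ code the tuple $([g]_{\nu_1},\dots,[g]_{\nu_r})$. Let $\mu_p$ be the image of $\U_p$ under $g\mapsto\hat g$, and put $J(p)=j_{\mu_p}(\delta)$. Clearly $J(p)\leq\Omega(p)$. Also $J(p)<\delta'$, by Lemma~\ref{closed} at the next level. Finally, define cardinals $\lambda_p$ for polynomials $p<\delta$ by
\[
\lambda_0=\delta,\qquad \lambda_p=\bigl(\sup\{\lambda_q:q<p\text{ is a polynomial}\}\bigr)^+.
\]

\section{On inner model theory}

Our reference for mice is \cite{Steel}. Let $s_m=\la u_1,\dots,u_m\ra$ list the first $m$ uniform indiscernibles. As in \cite{Sargsyan}, for $n\geq1$ a set $A$ is in $\bG_{n,m}$ if there are a real $z$ and a formula $\phi$ such that
\[
x\in A\ \leftrightarrow\ \M_{n-1}(x,z)\models\phi[x,z,s_m],
\]
and $a_{n,m}=\delta(\bG_{n,m})$. By an \emph{iterate} we mean one obtained by a countable nondropping iteration. The associated embeddings fix $s_m$. We use two known facts.

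\begin{fact}\label{down}
Let $N$ be an iterate of some $\M_l(z)$, or a generic extension of one by a poset that is countable in $V$. Let $a\in N$ be a real or a premouse that is countable in $V$. Suppose that $N$ has $n$ Woodin cardinals above $a$ and the poset. Then the relation $\M_n(a)\models\phi[t,s_m]$, for $t\in a\cup\{a\}$, is defined over $N$ from $a$ and $s_m$ by a formula depending only on $\phi$ and $n$.
\end{fact}

This comes from the fully backgrounded construction over $a$, which yields a mouse having a common iterate with $\M_n(a)$. See \cite[Section 2]{Levinson}.

\begin{fact}\label{up}
If $y\geq_T\M_{n+1}^\#(x)$, there is a premouse $Q$, definable over $\M_n(y)$ from $x$ uniformly in $x$ and $y$, such that $\M_n(Q)$ is an iterate of $\M_{n+1}(x)$.
\end{fact}

Here $Q$ is the internal direct limit, cut at its Woodin cardinal. See \cite[Section 5.1]{Sargsyan} and \cite[Section 3]{MS}, relativized to $x$. These facts give a version of Neeman's theorem \cite{Neeman} that keeps track of $m$.

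\begin{lemma}\label{transfer}
$\bG_{n+1,m}=\Game\bG_{n,m}$ for $n\geq1$.
\end{lemma}
\begin{proof}
Let $B\in\bG_{n,m}$ with parameter $z$. Let $N$ be an iterate of $\M_n(x,z)$, and let $h$ collapse its least Woodin cardinal. By Fact~\ref{down}, a fixed formula with parameters $x,z,s_m$ defines $B_x\cap N[h]$ over $N[h]$. If a player has a winning strategy for $B_x$, a genericity iteration puts it into such an $N[h]$. By homogeneity and elementarity, it is then forced over $\M_n(x,z)$ that this player wins the game given by the formula. This cannot be forced of both players. So $\Game B\in\bG_{n+1,m}$.

Conversely, let $A\in\bG_{n+1,m}$ with parameter $z$. The two facts give a formula $\psi$ such that, whenever $y\geq_T\M_n^\#(x,z)$,
\[
x\in A\ \leftrightarrow\ \M_{n-1}(x,y,z)\models\psi[x,y,z,s_m].
\]
Either player can make a run $y$ compute $\M_n^\#(x,z)$. So $x\in A$ exactly when I wins the game whose payoff is the right side.
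\end{proof}

\section{The main theorem}\label{main}

Hjorth \cite{Hjorth} proved that $a_{1,m}=\aleph_{m+2}$. Sargsyan \cite{Sargsyan} proved that $\sup_ma_{2k+1,m}=\kappa^1_{2k+3}$, and conjectured that $a_{2k+1,0}=\delta^1_{2k+2}$. Levinson \cite{Levinson} sharpened the upper bound in terms of direct limits of mice, whose values remained unknown.

For $k=1$, Zhu \cite[Section 1]{Zhu1} announced, without proof, the prewellordering ordinals of a hierarchy defined from his level-3 sharps, together with estimates of the position of $\bG_{3,m}$ in it. These would place $a_{3,m}$ between $\aleph_{\omega^{\omega^m}}$ and $\aleph_{\omega^{\omega^{m+1}}+2}$. He conjectured a value for $a_{3,m}$, which under $AD$ is $\aleph_{\omega^{\omega^{m+1}}+1}$.

\begin{theorem}[Main Theorem]\label{mainthm}
Assume $AD$, and let $k,m\in\omega$. Then
\[
a_{2k+1,m}=\aleph_{t_k(m+1)+1}.
\]
Moreover, $\delta(\Game^{2k+1}(\alpha\df\bP^1_1))$ has the same value whenever $\alpha\geq2$ and $\omega\cdot m\leq\alpha<\omega\cdot(m+1)$. None of these suprema is attained.
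\end{theorem}

Taking the supremum over $m$ recovers Sargsyan's theorem. His conjecture fails for every $k\geq1$. For example, $a_{3,0}=\aleph_{\omega^\omega+1}$, while $\delta^1_4=\aleph_{\omega+2}$.

Several earlier ideas enter the proof. Lemma~\ref{rank} adapts Zhu's proof \cite{Zhu1} that $\Game^2({<}\omega^2\df\Pi^1_1)={<}u_\omega\df\Pi^1_3$, which rests on a game of Kechris, Solovay and Woodin \cite{KS,KW}. Corollary~\ref{bound} is an analogue, at every level, of the computation Zhu announced. The game in Lemma~\ref{simulate} is a variant of Martin's partition game.

The values of the ultrapowers in Theorem~\ref{ultra} are due, for $k=1$ and closely related measures, to Jackson and Khafizov \cite{JK}. For higher levels compare \cite{JL,Zhu4}. Our computation uses the Martin tree and a lowering argument modelled on Jackson's, with Lemma~\ref{poly} taking the place of descriptions.

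\section{The prewellorderings associated to a partition measure}

Throughout, $p$ and $q$ denote polynomials below $\delta$.

\subsection{Prewellorderings and the difference hierarchy}

Call a pointclass $\Gamma$ \emph{ample} (at level $k$) if it is closed under continuous preimages, countable unions and countable intersections, and
\[
\bS^1_{2k+2}\cup\bP^1_{2k+2}\subseteq\Gamma\subseteq\Delta'.
\]
Say that $\Gamma$ \emph{realizes} $\gamma$ if some prewellordering of length $\gamma$ is in $\Gamma$ together with its strict part. An ample class realizes $\delta$, by (S3).

\begin{lemma}\label{kb}
Suppose that $\Gamma$ is ample and realizes each of countably many ordinals with infinite supremum $\lambda$. Then $\Gamma$ realizes every $\gamma<\lambda^+$.
\end{lemma}
\begin{proof}
The ordered sum of the given prewellorderings is in $\Gamma$, as is its strict part. Let $\varphi$ be its norm, whose range includes $\lambda$. Take a wellordering of $\lambda$ of type at least $\gamma$. Its tree of descending sequences has a subset $X\subseteq\lambda^{<\omega}$ of order type $\gamma$ in the Kleene--Brouwer order.

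By (S2) at the next level, $\{\vec w:\varphi(\vec w)\in X\}$ is in $\Sigma'$. Write it as the projection of a $\bP^1_{2k+2}$ set $Y$. Order the pairs $(\vec w,u)\in Y$ by the Kleene--Brouwer order of $\varphi(\vec w)$. This prewellordering has length $\gamma$. It and its strict part are in $\Gamma$, because the comparison is lexicographic.
\end{proof}

\begin{lemma}\label{diff}
If $\Gamma$ is ample and contains a prewellordering of length at least $\lambda$, a limit ordinal, then $\lambda\df\Pi'\subseteq\Game\Gamma$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the norm, and let $A$ be given by $\la P_\xi:\xi<\lambda\ra$. For $i=0,1$ the relation ``$\varphi(w)<\lambda$ has parity $i$ and $x\notin P_{\varphi(w)}$'' is in $\Sigma'$. Write it as $\exists u\,Y_i(w,x,u)$ with $Y_i\in\bP^1_{2k+2}$. Let I play $(w,u)$ and II play $(w',u')$, and let I win if
\[
Y_1(w,x,u)\wedge\bigl(\neg Y_0(w',x,u')\vee\varphi(w)\leq\varphi(w')\bigr).
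\]
The payoff is in $\Gamma$. If there is a least $\xi<\lambda$ with $x\notin P_\xi$, then I wins by playing a code for it when it is odd, and II wins in the same way when it is even. If there is no such $\xi$, then I loses. So I wins exactly when $x\in A$.
\end{proof}

\subsection{Limits of $\Delta$ sets}

For $p>0$ let $\Lambda_p$ be the class of sets $\lim_{\mu_p}A_\beta$, where $A_\beta\in\Delta$ for $\beta<\delta$. It is a $\sigma$-algebra closed under continuous preimages. By Lemma~\ref{limits} at the next level, $\Lambda_p\subseteq\Delta'$.

\begin{lemma}\label{certify}
$\Game\D_{\omega\cdot p}\subseteq\Lambda_p$.
\end{lemma}
\begin{proof}
Let $B\subseteq\R^2$ be given by sets $P_\xi$ $(\xi<\omega\cdot p)$ with empty intersection, and take bounded norms $\psi_\xi$ on them. Assign the even indices to I and the odd indices to II. A run $y$ of $B_x$ is then lost by the owner of the least $\xi$ with $(x,y)\notin P_\xi$. Call $(x,y)$ \emph{$(\xi,\alpha)$-small} if $\psi_\eta(x,y)$ is defined and at most $\alpha$ for all $\eta<\xi$. This is a $\Delta$ condition.

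Let $N_{\xi,\alpha}$ be the set of pairs $(x,\sigma)$ such that $\sigma$ is a strategy for the owner of $\xi$, and every $(\xi,\alpha)$-small $(x,y)$ with $y$ a run by $\sigma$ lies in $P_\xi$. These are $\Pi$ sets. Take bounded norms $\chi_{\xi,\alpha}$ on them.

Consider the $(\xi,\alpha)$-small $(x,y)$ for which $y$ is a run by some $\sigma$ with $\chi_{\xi,\alpha}(x,\sigma)\leq\alpha'$. They form a $\Sigma$ subset of $P_\xi$, so $\psi_\xi$ has a bound $h(\xi,\alpha,\alpha')$ on them. Let $C$ be the club of limit ordinals $\gamma$ such that $h(\xi,\alpha,\alpha')<\gamma$ for all $\xi<\omega\cdot p$ and $\alpha,\alpha'<\gamma$.

Say that $\gamma$ \emph{certifies} $(x,\sigma)$ if $\gamma\in C$ and $\chi_{\xi,\alpha}(x,\sigma)$ is defined and less than $\gamma$ for all $\alpha<\gamma$ and all $\xi$ owned by the player using $\sigma$. For fixed $\gamma$ this is a $\Delta$ condition. A winning strategy for $B_x$ is certified by club many $\gamma$.

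For $\beta=\hat g$, put $x\in S^{\rm I}_\beta$ if there is a strategy $\sigma$ for I such that, for each $i$, $g(\zeta)$ certifies $(x,\sigma)$ for $\nu_i$-almost every $\zeta$. This depends only on $\beta$, and $S^{\rm I}_\beta\in\Sigma$ by Lemma~\ref{limits}. Define $S^{\rm II}_\beta$ in the same way. For other $\beta$ let both sets be empty. If I wins $B_x$, then $x\in S^{\rm I}_\beta$ for $\mu_p$-almost every $\beta$, and likewise for II.

We claim that $S^{\rm I}_\beta$ and $S^{\rm II}_\beta$ are disjoint. Suppose that $\sigma$ and $\tau$ witness that $x$ is in both. By the choice of the $\nu_i$, the values of $g$ that certify both $(x,\sigma)$ and $(x,\tau)$ have order type $p$. List them as $\gamma_\zeta$ $(\zeta<p)$. As $g$ is discontinuous, $\gamma_\zeta>\sup_{\zeta'<\zeta}\gamma_{\zeta'}$. Let $y$ be the run of $\sigma$ against $\tau$.

We show by induction on $\xi=\omega\cdot\zeta+n$ that $(x,y)\in P_\xi$ and $\psi_\xi(x,y)<\gamma_\zeta$. Only finitely many indices of the current block precede $\xi$, so $(x,y)$ is $(\xi,\alpha)$-small for some $\alpha<\gamma_\zeta$. The strategy of the owner of $\xi$ is certified by $\gamma_\zeta$, which gives the induction step. Thus $(x,y)\in\bigcap_\xi P_\xi$, a contradiction.

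Finally, take bounded norms on the complements of the sets $S^{\rm II}_\beta$. Let $A_\beta$ be the least initial segment of the $\beta$th norm that includes $S^{\rm I}_\beta$. Then $A_\beta\in\Delta$ and $\Game B=\lim_{\mu_p}A_\beta$.
\end{proof}

It follows that $\Lambda_p$ and $\Game\D_{\omega\cdot p}$ are ample. So is $\Game(\theta\df\Pi)$ for $2\leq\theta<\omega\cdot p$. For these game classes, countable unions and intersections are handled by letting one player choose an index first.

\begin{lemma}\label{rank}
$\Game\Lambda_p\subseteq\D'_{J(p)}$.
\end{lemma}
\begin{proof}
Let $A=\lim_{\mu_p}A_\beta\subseteq\R^2$. Put $z'\prec_{x,\beta}z$ if $z\leq_Tz'$ and, in the game $(A_\beta)_x$, every strategy recursive in $z$, for either player, loses some run recursive in $z'$. For fixed $\beta$ this relation is $\Delta$ in $(x,z,z')$.

\emph{Claim.} For every $x$, some $z$ is in the wellfounded part of $\prec_{x,\beta}$ for all $\beta$.

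Otherwise, let $\iota(z)$ be the least $\beta$ such that $z$ starts an infinite $\prec_{x,\beta}$-descending sequence. Then $z_0\leq_Tz$ implies $\iota(z_0)\leq\iota(z)$. Let the players produce a run $y$ together with one extra real each, $v$ and $v'$. Player I wins if $(x,y)\in A_{\iota(y\oplus v\oplus v')}$.

Let $\sigma$ be a winning strategy for one of the players, and let $\beta=\iota(\sigma)$. Choose $z\prec_{x,\beta}\sigma$ outside the wellfounded part. Then $\iota(t)=\beta$ whenever $\sigma\leq_Tt\leq_Tz$. Fix the opponent's extra real to be $\sigma$. This yields a strategy for $(A_\beta)_x$ that is recursive in $\sigma$ and wins every run recursive in $z$. That contradicts $z\prec_{x,\beta}\sigma$, and the claim follows.

By Lemma~\ref{norms}(2) there is a $\Sigma$ relation $z'\prec_{x,w}z$ that agrees with $\prec_{x,|w|}$ for $w\in W$. Let $y<^*y'$ be the $\Pi$ relation ``$y\in W$, and $y'\notin W$ or $|y|<|y'|$''. The recursion theorem gives a continuous $r$ with
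\[
r(w,x,z)\in W\ \leftrightarrow\ \forall z'\,\bigl(z'\prec_{x,w}z\rightarrow r(w,x,z')<^*r(w,x,z)\bigr).
\]
By induction, $r(w,x,z)\in W$ for all $z$ in the wellfounded part of $\prec_{x,w}$. Let $\rho_\beta(x,z)$ be the least value of $|r(w,x,z)|$ with $|w|=\beta$, if there is one. The relation $\rho_\beta(x,z)\leq\gamma$ is in $\Sigma$. If $\rho_\beta(x,z)$ is defined and $z'\prec_{x,\beta}z$, then $\rho_\beta(x,z')$ is defined and smaller.

Put $o_x(z)=[\beta\mapsto\rho_\beta(x,z)]_{\mu_p}<J(p)$ when the function is defined almost everywhere. By the claim, for every $x$ this happens for some $z$. For each $\xi<J(p)$ the relation $o_x(z)\leq\xi$ is in $\Delta'$, by Lemma~\ref{limits} at the next level.

If $z$ minimizes $o_x$, then $z$ computes a winning strategy for $A_x$. For if not, let $z'\geq_Tz$ compute a losing run for each strategy recursive in $z$. By countable completeness $z'\prec_{x,\beta}z$ for almost every $\beta$, and so $o_x(z')<o_x(z)$.

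For $\xi<J(p)$, put $x\in S_{2\cdot\xi}$ if some $z$ with $o_x(z)\leq\xi$ computes no winning strategy for I in $A_x$. Define $S_{2\cdot\xi+1}$ in the same way for II. These sets are in $\Sigma'$, since $A\in\Delta'$. If $\xi$ is the minimum of $o_x$, the first of them to contain $x$ is $S_{2\cdot\xi+1}$ when I wins, and $S_{2\cdot\xi}$ when II wins. Their complements therefore witness that $\Game A\in\D'_{J(p)}$.
\end{proof}

\begin{corollary}\label{bound}
Every prewellordering in $\Lambda_p$ has length less than $J(p)$.
\end{corollary}
\begin{proof}
Otherwise Lemmas~\ref{diff} and~\ref{rank} give $J(p)\df\Pi'\subseteq\Game\Lambda_p\subseteq\D'_{J(p)}$. This contradicts Lemma~\ref{strict} at the next level.
\end{proof}

We turn to lower bounds.

\begin{lemma}\label{simulate}
Let $p>0$ and let $B_\beta\in\Sigma$ for $\beta<\delta$. Then the complement $A$ of $\lim_{\mu_p}B_\beta$ is in $\Game(\omega\cdot p\df\Pi)$.
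\end{lemma}
\begin{proof}
Apply Lemma~\ref{fast} to $\theta=\omega\cdot p$, and let $D=\bigcap_{\xi<\theta}R_\xi$. For $c\in D$ put $g_c(\zeta)=\sup_nG_c(\omega\cdot\zeta+n)$. By Lemmas~\ref{limits} and~\ref{closed}, the ordinal coding the pair $(\sup g_c,\hat g_c)$ is a bounded norm on $D$. Every $\Sigma$ set is the projection of a $\Delta$ set. So Lemma~\ref{norms}(2) gives $Y\in\Delta$ such that, for $c\in D$,
\[
x\in B_{\hat g_c}\ \leftrightarrow\ \exists u\,Y(c,x,u).
\]
Let I play $a$ and II play $(c,u)$. For $\xi<\theta$ consider the conditions
\[
P_{2\cdot\xi}:\ a\in R_\xi,\qquad
P_{2\cdot\xi+1}:\ a,c\in R_\xi\ \wedge\ G_a(\xi)<G_c(\xi)\ \wedge\ Y(c,x,u).
\]
They are $\Pi$ by Lemma~\ref{norms}(1). Player I wins if some condition fails and the first failure has odd index. As $2\cdot\theta=\theta$, the payoff is $\theta\df\Pi$. We show that I wins exactly when $x\in A$. Fix a club $C$ such that the truth of $x\in B_{\hat g}$ is constant for $g\in[C]^p$.

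Suppose that $x\notin A$ but I has a winning strategy. Consider the runs by this strategy in which all conditions before $P_{2\cdot\xi}$ hold and $\sup G_c[\xi]\leq\alpha$. They form a $\Delta$ set, and in each of them $a\in R_\xi$. So $G_a(\xi)$ has a bound $h(\xi,\alpha)$ on them. Let $F(\alpha)$ be the least member of $C$ above $\alpha$ and all the $h(\xi,\alpha)$. Let II play an $F$-fast $c$. Then $g_c\in[C]^p$, so II can also play $u$ with $Y(c,x,u)$. By induction all the conditions hold, and II wins. This is a contradiction.

Suppose that $x\in A$ but II has a winning strategy. Against any $a\in R_\xi$, it makes $P_{2\cdot\xi+1}$ true. So there is a bound $h(\xi,\alpha)$ on $G_c(\xi)$ for its answers to those $a$ with $G_a(\xi)\leq\alpha$. Define $F$ as before, and let I play an $F$-fast $a$. All the conditions hold, and
\[
G_a(\xi)<G_c(\xi)<F(G_a(\xi))<G_a(\xi+1).
\]
Hence $g_c\in[C]^p$. But $Y(c,x,u)$ gives $x\in B_{\hat g_c}$, again a contradiction.
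\end{proof}

\begin{corollary}\label{lower}
For $p>0$, the class $\Game(\omega\cdot p\df\Pi)$ realizes $J(p)$, and $J(p)\geq\lambda_p$.
\end{corollary}
\begin{proof}
Take $U_\beta$ as in (S5). Call $z$ a code if each $(U_\beta)_z$ is a nonempty subset of $W$ on which the norm has a constant value $H_z(\beta)$. Every function from $\delta$ to $\delta$ has a code. By Lemma~\ref{norms}(2) the set of codes is $\bP^1_{2k+2}$. On codes, the relations $H_{z'}(\beta)<H_z(\beta)$ and $H_{z'}(\beta)\leq H_z(\beta)$ are given by $\Sigma$ conditions, since one may compare any members of the two sections. By Lemma~\ref{simulate}, ordering the codes by $[H_z]_{\mu_p}$ realizes $J(p)$.

For the inequality, argue by induction on $p$. By Lemma~\ref{certify}, $\Lambda_p$ realizes $J(q)\geq\lambda_q$ for $0<q<p$. It also realizes $\delta=\lambda_0$. By Lemma~\ref{kb} it realizes every ordinal below $\lambda_p$. Now apply Corollary~\ref{bound}.
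\end{proof}

\subsection{Computing the ultrapowers}

We begin with a form of the Martin tree (compare \cite{JacksonHB}). We use the theorem of Martin and Woodin \cite{MW} that, under $AD$, every tree on $\omega\times\kappa$ is weakly homogeneous when $\kappa$ is below a Suslin cardinal.

\begin{lemma}\label{martin}
There is a countable set $\N$ of measures on ordinals below $\delta$ with the following property, where $\alpha^*=\sup_{\nu\in\N}j_\nu(\alpha)$. For every $F:\delta\to\delta$ there are a club $C$ and a function $E:\delta^2\to\delta$ such that
\[
F(\alpha)\subseteq\{E(\alpha,\gamma):\gamma<\alpha^*\}\quad\text{for all }\alpha\in C.
\]
\end{lemma}
\begin{proof}
Take a tree on $\omega\times\kappa$ projecting to $\R\setminus W$. The ranks of its wellfounded sections are unbounded in $\delta$, since otherwise (S2) would give $W\in\Delta$. So every $\alpha<\delta$ is the rank of a wellfounded section of one of the $\kappa$ many trees obtained by passing to the extensions of a node.

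For regular $\rho<\delta$, the image of $\U_\rho$ under $g\mapsto\sup g$ is $\delta$-complete. Hence one of these trees serves for all $\alpha$ of cofinality $\rho$ in some club. There are only countably many $\rho$, and we join the chosen trees by pairing an index with the first digit of the real. This gives a tree $T$ on $\omega\times\kappa$ and a club $C\subseteq\delta\setminus(\kappa+1)$ such that every $\alpha\in C$ is the rank of a wellfounded section $T_w$.

Let $\N$ witness the weak homogeneity of $T$, and let $S$ be the Martin--Solovay tree built from it. By Lemma~\ref{closed}, $S$ is a tree on $\omega\times\delta$. It projects to $\{w:T_w\text{ is wellfounded}\}$. If $T_w$ has rank $\alpha$, the classes of its rank function form a branch of $S_w$ with entries at most $\alpha^*$.

Given $F$, let I play $w$ and II play $y$. Player II wins if $T_w$ is illfounded, or if $T_y$ is wellfounded of rank greater than $F(\mathrm{rank}(T_w))$. Given a winning strategy for I, the attempts to build one of its plays $w$ together with a branch of $T_w$ form a wellfounded tree on $\kappa$. Its rank bounds the ranks of these $T_w$, so II can beat the strategy. Thus II has a winning strategy $\tau$.

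Let $V$ be the tree of attempts to build $w$, a branch of $S_w$, and a branch of $T_{\tau(w)}$. It is wellfounded. For $\alpha\in C$, the part of $V$ that uses only ordinals $\leq\alpha^*$ has rank greater than $F(\alpha)$. Its nodes can be indexed by ordinals $\gamma<\alpha^*$, uniformly in $\alpha$. Let $E(\alpha,\gamma)$ be the rank, in that part, of the node with index $\gamma$.
\end{proof}

Let $\mathcal J$ be the countable set of finite compositions of the maps $j_\nu$ with $\nu\in\N$, including the identity. Each $j\in\mathcal J$ acts on relations on $\delta$. It commutes with countable unions, and it is elementary for structures $(\delta,<,\dots)$, because these have Skolem functions. Write $e_\nu$ for the function $j_\nu\rest\delta$.

Fix $\theta<\delta$. ``Almost everywhere'' now refers to $\U_\theta$. For $g\in[\delta]^\theta$ and $\xi\leq\theta$ put $\bar g(\xi)=\sup g[\xi]$. For $j\in\mathcal J$ and $\eta\leq j(\theta)$ put
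\[
g\la j,\eta\ra=j(\bar g)(\eta)=\sup j(g)[\eta].
\]
Say that $H:[\delta]^\theta\to\delta$ is \emph{dominated at} $(j,\eta)$ if, for some $F:\delta\to\delta$, we have $H(g)<j(F)(g\la j,\eta\ra)$ almost everywhere. For a club $C$, let $F_C(\alpha)$ be the $\omega$th member of $C$ above $\alpha$.

\begin{lemma}\label{slide}
Let $H:[\delta]^\theta\to\delta$ and $j\in\mathcal J$.
\begin{enumerate}
\item For some club $C$, $H(g)<F_C(\sup g)$ almost everywhere. In particular $H$ is dominated at $(j,j(\theta))$.
\item If $\eta<j(\theta)$ and $H(g)<j(g)(\eta)$ almost everywhere, then $H$ is dominated at $(j,\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Color $f\in[\delta]^{\theta+1}$ according to whether $H(f\rest\theta)<f(\theta)$. On a homogeneous club $C$ the inequality holds, because $f(\theta)$ can be arbitrarily large. Apply this to $g^\frown F_C(\sup g)$.

(2) View a member of $[\delta]^{2\cdot\theta}$ as an interleaved pair $(f,g)$, with $\bar g(\xi)<f(\xi)<g(\xi)$. Color it according to whether $H(g)<j(f)(\eta)$. Let $C$ be homogeneous, and let $g$ take its values among the closure points of $F_C$ and satisfy $H(g)<j(g)(\eta)$.

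Let $G$ witness that $g$ is of the correct type, and put $f_n(\xi)=F_C(G(\omega\cdot\xi+n))$. Each $(f_n,g)$ is an interleaved pair in $C$, and $g=\sup_nf_n$ pointwise. Hence $j(g)(\eta)=\sup_nj(f_n)(\eta)$, so the homogeneous color is the one where the inequality holds. The pair $(F_C\circ\bar g\rest\theta,\,g)$ is also interleaved in $C$. Therefore $H(g)<j(F_C)(g\la j,\eta\ra)$.
\end{proof}

\begin{lemma}\label{represent}
Suppose that $H$ is dominated at $(j,\eta)$, where $\eta\leq j(\zeta)$ and $\zeta\leq\theta$.
\begin{enumerate}
\item There are finitely many pairs $(j_i,\eta_i)$, with $j_i\in\mathcal J$ and $\eta_i\leq j_i(\zeta)$, such that $H(g)$ is almost everywhere a function of the ordinals $g\la j_i,\eta_i\ra$.
\item There are $\gamma<\delta$ and a map $g\mapsto K_g$, with $K_g:\delta\to\delta$, such that $H(g)=j(K_g)(\gamma)$ almost everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
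If $\eta=0$, then $H$ is bounded, hence constant, almost everywhere, and both statements are trivial.

Suppose that $\eta>0$. Let $F$ witness domination, and take $C$ and $E$ from Lemma~\ref{martin}. For $g\in[C]^\theta$ we have $g\la j,\eta\ra\in j(C)$. By elementarity, almost everywhere
\begin{equation}\label{step}
H(g)=j(E)\bigl(g\la j,\eta\ra,H'(g)\bigr)
\end{equation}
for a least ordinal $H'(g)<\sup_{\nu\in\N}j(e_\nu)(g\la j,\eta\ra)$. By countable completeness one $\nu$ gives this bound almost everywhere. Put $j'=j\circ j_\nu$. Applying $j$ to the identity $e_\nu\circ\bar g=j_\nu(\bar g)\circ e_\nu$, we get
\[
H'(g)<g\la j',j(e_\nu)(\eta)\ra.
\]
By $\delta$-completeness there is a fixed $\eta'<j(e_\nu)(\eta)$ with $H'(g)<j'(g)(\eta')$ almost everywhere. Note that $j(e_\nu)(\eta)\leq j'(\zeta)$. By Lemma~\ref{slide}, $H'$ is dominated at $(j',\eta')$.

If the lemma holds for $H'$ at $(j',\eta')$, it holds for $H$ at $(j,\eta)$. For (1) this is immediate from \eqref{step}. For (2), let $\gamma'$ and $K'_g$ work for $H'$, and let $\pi:\delta^2\to\delta$ be a bijection. Put
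\[
K_g(\pi(\xi,\beta))=E\bigl(\bar g(\xi),j_\nu(K'_g)(\beta)\bigr)\quad(\xi\leq\theta),\qquad\gamma=j(\pi)(\eta,\gamma').
\]

It remains to see that this reduction reaches $\eta=0$ in finitely many steps. Otherwise there are measures $\nu_1,\nu_2,\dots$, an integer $l$, and ordinals $\eta_n$ $(n\geq l)$ such that
\[
\eta_{n+1}<(j_{\nu_1}\circ\dots\circ j_{\nu_n})(e_{\nu_{n+1}})(\eta_n)\quad\text{for all }n\geq l.
\]
Write $\eta_n=[f_n]_{\nu_1}$ for $n\geq\max(l,1)$. For $\nu_1$-almost every $\xi$, the ordinals $f_n(\xi)$ form a system of the same kind for $\nu_2,\nu_3,\dots$. If $l>0$, this lowers $l$ by one. So there is a system with $l=0$, and we choose one with $\eta_0$ least. But then $\eta_1<j_{\nu_1}(\eta_0)$ gives $f_1(\xi)<\eta_0$ for almost every $\xi$. This contradicts the minimality of $\eta_0$.
\end{proof}

\begin{theorem}\label{ultra}
For every polynomial $0<p<\delta$, $J(p)=\Omega(p)=\lambda_p$.
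\end{theorem}
\begin{proof}
We prove by induction on $p$ that $\Omega(p)=\lambda_p$ and that $j_\nu(\lambda_p)=\lambda_p$ for all $\nu\in\N$. For $p=0$ this is Lemma~\ref{closed}.

Let $p>0$ and $\lambda=\sup_{q<p}\lambda_q$. This is a countable supremum, so $j_\nu(\lambda)=\lambda$. Applying $j_\nu$ to wellorderings of $\lambda$ shows that $j_\nu(\gamma)<\lambda^+$ for all $\gamma<\lambda^+$. By Corollary~\ref{lower}, $\lambda^+\leq J(p)\leq\Omega(p)$. Brackets without a subscript will denote classes modulo $\U_p$. Put $\Omega^-=[g\mapsto\sup g]$.

\emph{Claim 1.} $\Omega^-<\lambda^+$.

Suppose that $[H]<\Omega^-$. For some $\zeta<p$ we have $H(g)<g(\zeta)$ almost everywhere, so $H$ is dominated at $(\mathrm{id},\zeta)$. By Lemma~\ref{represent}(1), $H$ is a function of the ordinals $g\la j_i,\eta_i\ra$, for a finite set $s$ of pairs with $\eta_i\leq j_i(\zeta)$. Let $Y_s$ be the set of the classes of all functions of these ordinals into $\delta$. There are at most $\delta$ many such $s$. So it suffices to show that each $Y_s$ has order type at most $\Omega(q)$ for some polynomial $q<p$.

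If $p=q+1$, the ordinals $g\la j_i,\eta_i\ra$ are determined by $g\rest q$, and we are done. Suppose that $p$ is a limit. Write $\zeta=\bigcup_nX_n$ as in Lemma~\ref{poly}(1). For $\xi\leq\zeta$ put
\[
h_n(\xi)=\sup\{\xi'+1:\xi'\in X_n\cap\xi\},
\]
so that $\xi=\sup_nh_n(\xi)$. Let $L$ be the set of $\xi\leq\zeta$ with $h_n(\xi)<\xi$ for all $n$, and let $L_n=L\cap(X_n\cup\{\zeta\})$. The sets $I_n=L_n\cup\{\xi\leq\zeta:h_n(\xi)=\xi\}$ increase to $\zeta+1$. Fix $n$ with $\eta_i\in j_i(I_n)$ for all $i$, and put
\[
Z=L_n\cup\{\xi+1:\xi\in X_n\}.
\]
The ordinals $g\la j_i,\eta_i\ra$ are determined by $\bar g\rest I_n$. By the continuity of $\bar g$, that restriction is determined by $\bar g\rest Z$.

Let $\theta$ be the order type of $Z$, and let $g^Z$ be the increasing enumeration of $\bar g[Z]$. No member of $Z$ is a limit of members of $Z$, so $g^Z$ is discontinuous. It has uniform cofinality $\omega$: at $\xi+1$ use the witness for $g(\xi)$, and at $\xi\in L_n$ use the ordinals $\bar g(h_l(\xi))$ for $l<\omega$. Hence $g\mapsto g^Z$ maps $[C]^p$ into $[C]^\theta$ for each club $C$, and so it sends $\U_p$ to $\U_\theta$. It follows that $Y_s$ has order type at most $\Omega(\theta)$.

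If the polynomial $q_0\leq\zeta$ bounds the order type of $X_n$, then $\theta\leq2\cdot q_0+1$. This is a polynomial below the limit ordinal $p$, which proves Claim 1.

\emph{Claim 2.} $[g\mapsto j_\nu(\sup g)]\leq j_\nu(\Omega^-)$ for $\nu\in\N$.

Suppose that $H(g)<j_\nu(\sup g)$ almost everywhere. By Lemma~\ref{slide}(1) and Lemma~\ref{represent}(2) with $j=j_\nu$, there is a function $h$ with $H(g)=[\xi\mapsto h(g,\xi)]_\nu$ almost everywhere. We may assume that always $h(g,\xi)<\sup g$. Send $[H]$ to
\[
\bigl[\xi\mapsto[g\mapsto h(g,\xi)]\bigr]_\nu<j_\nu(\Omega^-).
\]
Since $\U_p$ is $\delta$-complete, a comparison that holds for $\nu$-almost every $\xi$ and then almost every $g$ also holds with the quantifiers reversed. So this map is well defined and strictly order preserving. This proves Claim 2.

By the two claims and countable completeness, $[g\mapsto(\sup g)^*]<\lambda^+$. Now let $H$ be arbitrary. Take $F$ with $H(g)<F(\sup g)$ almost everywhere, and take $E$ from Lemma~\ref{martin}. Every ordinal below $[H]$ has the form $[g\mapsto E(\sup g,H'(g))]$ with $[H']<[g\mapsto(\sup g)^*]$. So $[H]<\lambda^+$, and therefore $\Omega(p)=\lambda^+=\lambda_p$.

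Finally, Lemmas~\ref{slide}(1) and~\ref{fast}(2) show that any fewer than $\delta$ ordinals below $\Omega(p)$ have a common bound $[g\mapsto F_C(\sup g)]$. Thus $\lambda^+$ has cofinality at least $\delta$, and $j_\nu(\lambda^+)=\sup_{\gamma<\lambda^+}j_\nu(\gamma)=\lambda^+$.
\end{proof}

\subsection{The proof of the main theorem}

Fix $m$, and put $\theta_k=\aleph_{t_k(m+1)+1}$. Let $p_0=m+1$ and $p_{k+1}=\theta_k$. A superscript $k$ will indicate the level at which $\Lambda$, $J$ or $\D$ is formed.

We first check that $J^k(p_k)=\theta_k$. For $k=0$, Theorem~\ref{ultra} gives $J^0(m+1)=\aleph_{m+2}$. For the next levels, note that
\[
t_k(m+1)<t_k(\omega)<t_{k+1}(m+1).
\]
So $p_{k+1}$ is a polynomial below $\delta^1_{2k+3}=\aleph_{t_k(\omega)+1}$. The polynomials below it have order type $t_{k+1}(m+1)$, which is additively indecomposable. By Theorem~\ref{ultra},
\[
J^{k+1}(p_{k+1})=\aleph_{t_k(\omega)+1+t_{k+1}(m+1)+1}=\theta_{k+1}.
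\]

\begin{lemma}\label{sandwich}
Suppose that $\Gamma_0\subseteq\Gamma\subseteq\Lambda^0_{m+1}$, where $\Gamma_0$ is ample at level $0$ and realizes $\aleph_{m+1}$. Then $\delta(\Game^{2k}\Gamma)=\theta_k$ for all $k$, and the supremum is not attained.
\end{lemma}
\begin{proof}
Since $\omega\cdot\theta_k=\theta_k$, Lemmas~\ref{rank} and~\ref{certify} give
\[
\Game^2\Lambda^k_{p_k}\subseteq\Game\D^{k+1}_{\theta_k}\subseteq\Lambda^{k+1}_{p_{k+1}}.
\]
So $\Game^{2k}\Gamma\subseteq\Lambda^k_{p_k}$. By Corollary~\ref{bound}, its prewellorderings have length less than $\theta_k$.

For the lower bound we find classes $\Gamma_k\subseteq\Game^{2k}\Gamma$ that are ample at level $k$ and realize every ordinal below $\theta_k$. For $k=0$, Lemma~\ref{kb} shows that $\Gamma_0$ will do. Given $\Gamma_k$, choose a limit ordinal $\eta<\theta_k$ above $\omega\cdot q$ for each of the countably many polynomials $q<\theta_k$. By Lemma~\ref{diff}, $\eta\df\bP^1_{2k+3}\subseteq\Game\Gamma_k$. Put $\Gamma_{k+1}=\Game(\eta\df\bP^1_{2k+3})$. It is ample at level $k+1$. By Corollary~\ref{lower} it realizes $J^{k+1}(q)$ for $0<q<\theta_k$. By Lemma~\ref{kb} and Theorem~\ref{ultra} it realizes every ordinal below $\theta_{k+1}$.
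\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $\alpha\geq2$ and $\omega\cdot m\leq\alpha<\omega\cdot(m+1)$. By Lemma~\ref{certify}, $\Game(\alpha\df\bP^1_1)$ is an ample subclass of $\Lambda^0_{m+1}$. It realizes $\aleph_{m+1}$, by (S3) if $m=0$ and by Corollary~\ref{lower} if $m>0$. Lemma~\ref{sandwich} gives the second assertion.

For the first, $\bG_{2k+1,m}=\Game^{2k}\bG_{1,m}$ by Lemma~\ref{transfer}. By indiscernibility, $L[x,z]\models\phi[x,z,s_m]$ holds if and only if, for almost every $g\in[\omega_1]^{m+1}$,
\[
L_{g(m)}[x,z]\models\phi[x,z,g(0),\dots,g(m-1)].
\]
For fixed $g$ this is a Borel condition on $x$. So $\bG_{1,m}\subseteq\Lambda^0_{m+1}$.

If $m>0$, take $\Gamma_0=\Game(\omega\cdot m\df\bP^1_1)$. It is contained in $\bG_{1,m}$, because Martin's auxiliary game for an $\omega\cdot m\df\Pi^1_1(x,z)$ payoff is defined and decided in $L[x,z]$ from $u_1,\dots,u_m$ \cite{Martin}. If $m=0$, take for $\Gamma_0$ the $\sigma$-algebra generated by the $\bS^1_2$ sets. It is contained in $\bG_{1,0}$ by Shoenfield absoluteness. In both cases Lemma~\ref{sandwich} applies to $\Gamma=\bG_{1,m}$.
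\end{proof}

\section{Some remarks}

The proof gives a finer result. By Corollaries~\ref{bound} and~\ref{lower}, Lemma~\ref{kb} and Theorem~\ref{ultra},
\[
\delta(\Game\D_{\omega\cdot p})=\lambda_p\quad\text{for every polynomial }0<p<\delta.
\]
Thus each successor cardinal strictly between $\delta^1_{2k+1}$ and $\kappa^1_{2k+3}$ is the prewellordering ordinal of exactly one of these classes.

The theorem also locates the ordinals attached to the directed systems, in the form defined by Levinson \cite{Levinson}. For an iterate $P$ of $\M_{2k+1}(x)$ with least Woodin cardinal $\delta^P$, let
\[
\gamma^P_l=\sup\bigl(\mathrm{Hull}^P_l(s_m)\cap\delta^P\bigr).
\]
Let $\pi_{P,\infty}$ be the map into the direct limit of the iterates obtained by iterating below the least Woodin cardinal. Let $b_{2k+1,m}$ be the supremum of $\pi_{P,\infty}(\gamma^P_l)$ over all $x$ and $l$. Levinson proves that $a_{2k+1,m}\leq b_{2k+1,m}$, and lists the computation of $b_{2k+1,m}$ as open for $k\geq1$.

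\begin{corollary}
$b_{2k+1,m}=a_{2k+1,m}=\aleph_{t_k(m+1)+1}$.
\end{corollary}
\begin{proof}
Fix $x$ and $l$. Order the reals coding pairs $(P|\delta^P,\xi)$ with $\xi<\gamma_l^P$ by $\pi_{P,\infty}(\xi)$. The length is $\pi_{P,\infty}(\gamma^P_l)$, which is less than $\delta'$ by \cite[Lemma 5.1]{Sargsyan}. By (S4), a $\Sigma'$ set of such reals meets every equivalence class. Attaching witnesses makes the field $\bP^1_{2k+2}$. It therefore suffices to compare two such reals $y$ and $y'$ over $\M_{2k}(x,y,y')$, using only $s_m$ as a further parameter.

Let $P$ and $P'$ be the two iterates, and let $Q$ be the result of comparing them. The pseudo-comparison \cite[Section 3]{MS} defines $Q|\delta^Q$ and both trees in this model, except possibly for their last branches. Let $T^P$ be the $\Sigma_{l+1}$ theory in $P$ of $s_m$ and the ordinals below $\delta^P$, and define $T^{P'}$ and $T^Q$ similarly. By Fact~\ref{down} these theories are definable in the model from $s_m$.

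The true last branch of the tree on $P$ moves $(P|\delta^P,T^P)$ to $(Q|\delta^Q,T^Q)$. By $\Sigma^1_1$ absoluteness, some cofinal branch does so in a collapse extension of the model. Every such branch moves the members of $\mathrm{Hull}^P_l(s_m)\cap\delta^P$ correctly, because they can be read off from $T^P$. By the Martin--Steel agreement lemma \cite[Lemma 2.2]{Sargsyan}, its embedding agrees with the true one below $\gamma^P_l$. The same holds for $P'$. So the prewellordering is in $\bG_{2k+1,m}$, and $b_{2k+1,m}\leq a_{2k+1,m}$.
\end{proof}

The ordinals called $b_{2k+1,m}$ in \cite{Sargsyan} are defined from $\Sigma_1$ theories only, and we make no claim about their exact values. We have also used $AD$ throughout, whereas Zhu works under projective determinacy, with his higher uniform indiscernibles in place of the alephs. It would be interesting to prove the main theorem in that form.

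\end{document}
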